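\documentclass[10pt]{amsart}

\usepackage{amssymb,amsthm,amsmath}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{observation}[proposition]{Observation}
\theoremstyle{remark}
\newtheorem{remark}[proposition]{Remark}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\Real}{Re}
\DeclareMathOperator{\Imag}{Im}
\newcommand{\Bb}{\mathbb{B}}
\newcommand{\Cb}{\mathbb{C}}
\newcommand{\abs}[1]{\left|#1\right|}
\newcommand{\norm}[1]{\left\|#1\right\|}

\begin{document}

\title{A short proof of the finite volume ball theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Zimmer's theorem that, up to biholomorphism, the ball is the only bounded pseudoconvex domain with $C^2$ boundary having a quotient of finite Bergman, K\"ahler-Einstein, or Kobayashi-Eisenman volume. The orbit needed to apply the Wong-Rosay theorem is found using the pigeonhole principle and Harnack's inequality in a disk.
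\end{abstract}

\maketitle

\section{Introduction}

For a bounded domain $\Omega \subset \Cb^d$, write $\Aut(\Omega)$ for its group of biholomorphisms. This group acts properly, by a theorem of H.~Cartan. So the quotient of $\Omega$ by a discrete subgroup acting freely is a manifold, and every invariant volume on $\Omega$ descends to it.

Wong~\cite{W1977} and Rosay~\cite{R1979} showed that, up to biholomorphism, the ball is the only bounded domain with $C^2$ boundary that has a compact quotient. Yau asked whether a quotient of finite volume is enough (see~\cite[p.~257]{W1977}), and Zimmer proved that it is.

\begin{theorem}[{Zimmer~\cite[Theorem 1.3]{Z2021}}]\label{thm:main}
Let $\Omega \subset \Cb^d$ be a bounded pseudoconvex domain with $C^2$ boundary, and let $\Gamma$ be a discrete subgroup of $\Aut(\Omega)$ which acts freely. Assume that at least one of the Bergman, K\"ahler-Einstein, and Kobayashi-Eisenman volumes of $\Gamma \backslash \Omega$ is finite. Then $\Omega$ is biholomorphic to the unit ball.
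\end{theorem}

The purpose of this note is to give a simpler proof of Theorem~\ref{thm:main}.

\begin{remark} We know of two earlier proofs.
\begin{enumerate}
\item The proof in~\cite{Z2021} studies geodesics and horospheres of the Bergman metric. It uses Ohsawa's theorem that this metric is complete~\cite{O1981}, localization and curvature estimates near the boundary, the squeezing function, and a local form of E.~Cartan's fixed point theorem.
\item Pu and Wang~\cite[Corollary 1.5]{PW2026} recently found a shorter proof, as part of their work on piecewise smooth domains. They take the upper envelope of the $\Gamma$-translates of a plurisubharmonic peak function. It is constant by a Liouville theorem for complete K\"ahler manifolds of finite volume, a method used by Kuai, Liu, and Wu~\cite{KLW2026} for convex domains. Since the method needs a complete metric, the Bergman case again rests on Ohsawa's theorem. The Kobayashi-Eisenman case is treated separately, with the squeezing function.
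\end{enumerate}
The proof below uses none of these tools, and it involves no analysis on the quotient. The three volumes are handled together, since we only need to know that each is invariant and is at least a multiple of the hyperbolic volume of an enclosing ball.
\end{remark}

\begin{remark} \
\begin{enumerate}
\item The argument proves somewhat more than Theorem~\ref{thm:main}. For instance, it applies to the Carath\'eodory-Eisenman volume, see Remark~\ref{rmk:more}.
\item A separate theorem in~\cite{Z2021} concerns convex domains with $C^{1,\epsilon}$ boundary, and we do not treat it here. For arbitrary bounded convex domains, see~\cite{KLW2026}.
\end{enumerate}
\end{remark}

\subsection{Outline of the proof}

As in the compact case, the last step is the following classical result. Both earlier proofs also end with it or with a generalization of it.

\begin{theorem}[Wong~\cite{W1977}, Rosay~\cite{R1979}]\label{thm:WR}
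Let $\Omega \subset \Cb^d$ be a bounded domain whose boundary is $C^2$ and strongly pseudoconvex near a point $\eta \in \partial\Omega$. If some orbit of $\Aut(\Omega)$ accumulates at $\eta$, then $\Omega$ is biholomorphic to the unit ball.
\end{theorem}

The problem is to get such an orbit from the finiteness of the volume. Following~\cite{Z2021}, we place $\Omega$ between two Euclidean balls which are tangent at a point $\xi \in \partial\Omega$. The inner ball contains an explicit region $E$ of infinite volume. By the pigeonhole principle, $\gamma E$ meets $E$ for infinitely many $\gamma \in \Gamma$. For each such $\gamma$, Harnack's inequality shows that $\gamma$ or $\gamma^{-1}$ keeps the center of the inner ball close to $\xi$. So the orbit of the center accumulates at a boundary point close to $\xi$. The earlier proofs produce an orbit accumulating at $\xi$ itself, but a nearby point is enough because strong pseudoconvexity is an open condition.

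The ingredients are classical. The set $E$ is an approach region of the kind introduced by Kor\'anyi~\cite{K1969}, the counting is that of Blichfeldt's principle in the geometry of numbers, and our use of Harnack's inequality is in the spirit of Julia's lemma. It replaces the distance estimate~\cite[Theorem 3.1]{Z2021}, which is used there to control automorphisms that barely move a point near $\xi$.

\section{Preliminaries}

\subsection{Notations}

We write $\norm{\cdot}$ for the Euclidean norm on $\Cb^d$, $\Bb_d(a;r)$ for the open ball with center $a$ and radius $r$, and $\Bb_d = \Bb_d(0;1)$. With $e_1=(1,0,\dots,0)$ we have
\begin{align}\label{eq:ball}
r^2-\norm{z-re_1}^2 = 2r\Real z_1-\norm{z}^2,
\end{align}
and so $\Bb_d(re_1;r) = \{ z : \norm{z}^2 < 2r \Real z_1\}$.

Throughout, $\Vol$ is one of the following volumes on a bounded domain $\Omega$, and $\rho_\Omega$ is its density with respect to Lebesgue measure. Constant normalizing factors play no role.
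\begin{enumerate}
\item The \emph{Bergman volume} is the Riemannian volume of the Bergman metric. At $z\in\Omega$ this metric is given by (see~\cite[Chapter VI]{JP1993})
\begin{align}\label{eq:bergman}
g_B(v,v) = \frac{\sup\{ \abs{df_z(v)}^2 : \norm{f}_{L^2} \leq 1,\ f(z)=0\}}{\sup\{ \abs{h(z)}^2 : \norm{h}_{L^2} \leq 1\}},
\end{align}
where $f$ and $h$ range over holomorphic functions on $\Omega$.
\item The \emph{K\"ahler-Einstein volume} is the Riemannian volume of the complete K\"ahler metric with Ricci curvature $-1$. It is defined when $\Omega$ is pseudoconvex~\cite{CY1980,MY1983}.
\item The \emph{Kobayashi-Eisenman volume} has density
\begin{align*}
\rho_\Omega(z)=\inf\left\{ \abs{\det \psi'(0)}^{-2} : \psi : \Bb_d \to \Omega \text{ holomorphic},\ \psi(0)=z\right\}.
\end{align*}
\end{enumerate}
All three are preserved by biholomorphisms between domains.

\subsection{A lower bound for the volumes}

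For the K\"ahler-Einstein volume we use the following case of Yau's Schwarz lemma for volume forms. The same lemma is what makes this volume invariant, so it is already implicit in the statement of Theorem~\ref{thm:main}.

\begin{theorem}[Yau~\cite{Y1978}, see also~\cite{MY1983}]\label{thm:yau}
If $M$ and $N$ are complete K\"ahler manifolds of the same dimension with Ricci curvature $-1$, then the volume forms satisfy $f^*\Vol_N \leq \Vol_M$ for every holomorphic map $f : M \to N$.
\end{theorem}

The next bound is standard. In the Bergman case its proof is the usual comparison with the Carath\'eodory metric, see for instance~\cite{H1978}.

\begin{lemma}\label{lem:density}
There is a constant $c=c(d)>0$ such that, if $\Omega \subset \Bb_d(a;1)$, then
\begin{align*}
\rho_\Omega(z) \geq c\left(1-\norm{z-a}^2\right)^{-d-1} \quad \text{for all } z \in \Omega.
\end{align*}
\end{lemma}

\begin{proof}
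There is a biholomorphism $\varphi : \Bb_d(a;1) \to \Bb_d$ with $\varphi(z)=0$ and $\abs{\det\varphi'(z)}^2=(1-\norm{z-a}^2)^{-d-1}$, see~\cite[Section 2.2]{R1980}. Since $\rho_\Omega(z) = \rho_{\varphi(\Omega)}(0)\abs{\det\varphi'(z)}^2$, it suffices to show that $\rho_\Omega(0) \geq c$ whenever $0 \in \Omega \subset \Bb_d$.

For the Bergman volume, let $v$ be a unit vector and let $h$ be as in~\eqref{eq:bergman}. The function $f(w) = \langle w,v\rangle h(w)$ satisfies $\norm{f}_{L^2} \leq 1$, $f(0)=0$, and $df_0(v)=h(0)$. So $g_B(v,v) \geq 1$ at the origin, and hence $\rho_\Omega(0) \geq 1$.

For the K\"ahler-Einstein volume, Theorem~\ref{thm:yau} applied to the inclusion $\Omega \subset \Bb_d$ gives $\rho_\Omega(0) \geq \rho_{\Bb_d}(0)>0$.

For the Kobayashi-Eisenman volume, the classical Schwarz lemma gives $\abs{\det\psi'(0)} \leq 1$ for every holomorphic $\psi : \Bb_d \to \Omega \subset \Bb_d$ fixing $0$. So $\rho_\Omega(0) \geq 1$.
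\end{proof}

\subsection{The pigeonhole principle}

Let $\Omega$ be a bounded domain and let $\Gamma \leq \Aut(\Omega)$ be discrete. By H.~Cartan's theorem (see~\cite[Chapter 5]{N1971}) the action of $\Gamma$ is proper. Thus $\{\gamma \in \Gamma : \gamma p \in K\}$ is finite for every $p \in \Omega$ and every compact $K \subset \Omega$, and in particular $\Gamma$ is countable. The volume of $\Gamma \backslash \Omega$ equals $\Vol(F)$, where $F \subset \Omega$ is a Borel set containing exactly one point of each orbit.

\begin{lemma}\label{lem:pigeon}
If $\Vol(\Gamma\backslash\Omega)<\infty$ and $E \subset \Omega$ is an open set with $\Vol(E)=\infty$, then the set $S = \{\gamma \in \Gamma : \gamma E \cap E \neq \emptyset\}$ is infinite.
\end{lemma}

\begin{proof}
If $\gamma_0 z$ and $\gamma z$ both lie in $E$, then $\gamma \in S\gamma_0$. So for each $z$ at most $\# S$ elements of $\Gamma$ send $z$ into $E$. Therefore
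\begin{align*}
\infty=\Vol(E) \leq \sum_{\gamma \in \Gamma} \Vol(E \cap \gamma F) = \int_F \#\{\gamma \in \Gamma : \gamma z \in E\} \, d\Vol(z) \leq \# S \cdot \Vol(F).
\end{align*}
Since $\Vol(F)$ is finite, $S$ is infinite.
\end{proof}

\section{An estimate for holomorphic maps}

For $r>0$ define
\begin{align*}
E_r = \left\{ z \in \Cb^d : \norm{z}^2 < r \Real z_1 \text{ and } \abs{\Imag z_1} < \Real z_1 \right\} \subset \Bb_d(re_1;r).
\end{align*}

\begin{proposition}\label{prop:harnack}
Let $p=re_1$ and let $f : \Bb_d(p;r) \to \Bb_d(e_1;1)$ be holomorphic. If $f(x)=y$ for some $x,y \in E_r$ with $\Real y_1 \leq \Real x_1$, then $\norm{f(p)} \leq 4\sqrt{r}$.
\end{proposition}

\begin{proof}
The first component $f_1$ of $f$ has positive real part, so $u = \Real(1/f_1)$ is positive and pluriharmonic. Apply Harnack's inequality to $u$ on the disk of radius $r$ about $p$ in a complex line through $p$ and $x$. Together with~\eqref{eq:ball} and $\norm{x}^2 < r\Real x_1$, it gives
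\begin{align*}
u(x) \leq \frac{r+\norm{x-p}}{r-\norm{x-p}}\,u(p) \leq \frac{4r^2}{r^2-\norm{x-p}^2}\,u(p) \leq \frac{4r}{\Real x_1}\,u(p).
\end{align*}
On the other hand, $\abs{\Imag y_1} < \Real y_1$ gives
\begin{align*}
u(x) = \frac{\Real y_1}{\abs{y_1}^2} \geq \frac{1}{2\Real y_1} \geq \frac{1}{2\Real x_1}.
\end{align*}
Hence $u(p) \geq 1/(8r)$, and so $\abs{f_1(p)} \leq 8r$. Since $f(p) \in \Bb_d(e_1;1)$, we conclude that $\norm{f(p)}^2 < 2\Real f_1(p) \leq 16r$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}

Let $\Omega$ and $\Gamma$ be as in the theorem, and let $\Vol$ be one of the three volumes for which $\Vol(\Gamma\backslash\Omega)<\infty$.

Pick $a \in \Omega$ and a point $\xi \in \overline{\Omega}$ farthest from $a$. After a translation, a unitary map, and a dilation we have $\xi=0$ and $a=e_1$. Then $0 \in \partial\Omega$ and $\Omega \subset \Bb_d(e_1;1)$.

\begin{observation}\label{obs:r}
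There exists $r>0$ such that $\Bb_d(re_1;r) \subset \Omega$ and $\partial\Omega$ is strongly pseudoconvex near each of its points of norm at most $4\sqrt{r}$.
\end{observation}

\begin{proof}
Put $w=(\Imag z_1,z_2,\dots,z_d)$. The boundary is tangent to $\partial \Bb_d(e_1;1)$ at $0$, so near $0$ the domain is given by $\Real z_1 > h(w)$, where $h$ is $C^2$, $h(0)=0$, and $dh(0)=0$. For small $w$ and some $C>0$,
\begin{align*}
\tfrac12\norm{w}^2 \leq h(w) \leq C\norm{w}^2.
\end{align*}
Here the lower bound holds because $\Omega \subset \Bb_d(e_1;1)$. It shows that the Hessian of $h$ is positive definite at $0$, and hence near $0$. So $\partial\Omega$ is strongly convex, and thus strongly pseudoconvex, near $0$. The upper bound and~\eqref{eq:ball} show that $\Bb_d(re_1;r) \subset \Omega$ for all small $r$.
\end{proof}

Fix such an $r$, and let $p=re_1$ and $E=E_r \subset \Omega$.

\begin{observation}\label{obs:infinite}
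$\Vol(E)=\infty$.
\end{observation}

\begin{proof}
For $0<t<r/4$, the slice $E \cap \{\Real z_1=t\}$ contains the set
\begin{align*}
\left\{ (t+is,z') \in \Cb \times \Cb^{d-1} : \abs{s}<t,\ \norm{z'}^2 < rt/2 \right\},
\end{align*}
whose $(2d-1)$-dimensional measure is a positive constant times $t^d$. By Lemma~\ref{lem:density} and~\eqref{eq:ball}, we have $\rho_\Omega \geq c(2t)^{-d-1}$ on this slice. So for some $c'>0$,
\[
\Vol(E) \geq c'\int_0^{r/4} \frac{dt}{t} = \infty. \qedhere
\]
\end{proof}

By Lemma~\ref{lem:pigeon}, there are infinitely many $\gamma \in \Gamma$ such that $\gamma x=y$ for some $x,y \in E$. Apply Proposition~\ref{prop:harnack} to $\gamma$ if $\Real y_1 \leq \Real x_1$, and otherwise to $\gamma^{-1}$ with $x$ and $y$ exchanged. This gives infinitely many distinct elements $\gamma_n \in \Gamma$ with
\begin{align*}
\norm{\gamma_n p} \leq 4\sqrt{r}.
\end{align*}
The action is proper, so a subsequence of $\gamma_n p$ converges to a point $\eta \in \partial\Omega$, and $\norm{\eta} \leq 4\sqrt{r}$. By Observation~\ref{obs:r} the boundary is strongly pseudoconvex near $\eta$. Theorem~\ref{thm:WR} now shows that $\Omega$ is biholomorphic to the unit ball. \qed

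\begin{remark}\label{rmk:more} The proof does not need all of the hypotheses.
\begin{enumerate}
\item We never used that $\Gamma$ acts freely, and pseudoconvexity of $\Omega$ served only to define the K\"ahler-Einstein volume.
\item The boundary only has to be $C^2$ near one point where it touches a sphere enclosing $\Omega$.
\item $\Vol$ can be any $\Gamma$-invariant measure whose density satisfies the bound in Lemma~\ref{lem:density}. One example is the Carath\'eodory-Eisenman volume. Its density at $z$ is the supremum of $\abs{\det\varphi'(z)}^2$ over holomorphic maps $\varphi : \Omega \to \Bb_d$ with $\varphi(z)=0$, so the bound holds with $c=1$.
\end{enumerate}
\end{remark}

\end{document}
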